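\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem \ref{thm:deligne}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\kk}{\Bbbk}
\newcommand{\bd}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\title{Blob cochains by attaching cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

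\begin{abstract}
We give a short proof of the higher dimensional Deligne conjecture of Morrison and Walker: chains on the operad of surgery cylinders act on blob cochains, up to coherent homotopy. One lemma about moves supported in a small ball gives both small blobs and the action of families of homeomorphisms. We then build a strict model for blob cochains by attaching cells. The higher coherences all come from one fact: the surgeries which can be performed first in a cylinder span a nonempty simplex.
\end{abstract}

\section{Introduction}

Morrison and Walker \cite{MW1} associate to an $n$-manifold $X$ and a system of fields a chain complex $\B(X)$, the blob complex. When $\bd M=\bd N$, a \emph{blob cochain} is a derived module map from $\B(M)$ to $\B(N)$. Their higher dimensional Deligne conjecture \cite[\S8]{MW1} says that surgery cylinders act on blob cochains. We prove it from the definition of $\B(X)$, without using the results of \cite{MW1}. There are three steps.
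\begin{itemize}
\item We treat families of homeomorphisms over one fixed simplex as part of the field. A single lemma shows that this does not change blob homology, and also that blobs can be made small (Theorem \ref{thm:families}).
\item The gluing formula follows by cutting along one generic level of a collar (Theorem \ref{thm:gluing}).
\item We adjoin cochains, and homotopies describing how they act, as free generators. The only thing to check is that blob homology survives (Proposition \ref{prop:key}).
\end{itemize}

\noindent\textbf{Note:} As in \cite{MW1}, manifolds are compact and piecewise linear, of dimension $n\ge1$ unless stated otherwise. Coefficients lie in a field $\kk$. Orientations and spin or Pin structures can be carried along without change.

\subsection{Structure of the paper}

In \S\ref{sec:blobs} we recall the blob complex. Small blobs, families and gluing are treated in \S\ref{sec:families}, and the Deligne conjecture in \S\ref{sec:deligne}. The appendix proves two standard facts about simplicial groups.

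\subsection{The result}

Let $SC$ be the operad of surgery cylinders. Let $\E$ be the Barratt--Eccles chain operad \cite{BF}. Thus $\E(k)$ is a free resolution of the trivial $\Sigma_k$-module, and $\E(0)=\E(1)=\kk$.

\begin{thm*}[Higher dimensional Deligne conjecture]
The complexes $\hom(\B(M),\B(N))$ are homotopy equivalent to a strict algebra over $C_*(SC)\ot\E$. A single cylinder acts by composing surgeries and homeomorphisms, and the cylinders without holes act as families of homeomorphisms.
\end{thm*}

The statement fixes three conventions. It gives a precise meaning to ``up to coherent homotopy'', which is not defined in \cite{MW1}. Spaces of PL homeomorphisms are simplicial sets, as usual in PL topology. Finally, $\hom$ is the derived hom of $A_\infty$ modules, as in \cite{MW2}. We compute it with the ordinary bar resolution, where \cite[\S6.6]{MW1} uses a variant called the local homotopy colimit.

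\subsection{Earlier work}

The only earlier proof we know for surgery cylinders is that of \cite{MW1}, sketched also in \cite{MW2}. It uses a topology on blob diagrams, a handle-by-handle deformation of many-parameter families of homeomorphisms, homotopy colimits of disk-like $n$-categories, and a homotopy inverse to the gluing map. Coherence is then attributed to the contractibility of the choices involved. None of these constructions is needed here.

Several ideas below are borrowed. Shrinking blobs by small collar maps, and filling cycles inside disjoint unions of balls, come from \cite[\S5.1]{MW1}. Letting the parameter of a family vary with the point of the manifold is Thurston's fragmentation; see \cite{Na} and \cite[Appendix B]{MW1}. The operad of \S\ref{ss:cells} is modeled on the Swiss cheese operad \cite{Vo,Ko}. The closest relative of Proposition \ref{prop:key} is Thomas's theorem that this operad is generated up to homotopy by its operations with at most one full disk \cite{Th}. The cell attachments are Quillen's small object argument, and our final cancellation is the one used by Cartier and Foata for partially commuting words \cite{CF}.

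For the classical Deligne conjecture see \cite{KS,MS}, and for $E_n$ algebras see \cite{HKV,Th}. Other treatments of the blob complex and of derived skein modules appear in \cite{BM,Ba}.

\section{The blob complex}\label{sec:blobs}

Fix a system of fields $\F$ with local relations $U$, enriched over vector spaces \cite[\S2]{MW1}. The fields on $X$ with boundary condition $c$ form a vector space $\F(X;c)$, natural in homeomorphisms. We often omit $c$. Disjoint unions go to tensor products, and gluing, written $x\bullet y$, is injective and associative.

For a ball $B$, the subspace $U(B;c)\subset\F(B;c)$ is natural and is an ideal for gluing. It contains $x-x'$ whenever $x'$ comes from $x$ by an isotopy rel boundary or by a \emph{collar map}. A collar map glues the product field on a pinched product $Y\times I$ to an $(n{-}1)$-ball $Y\subset\bd B$, where $c$ splits along $\bd Y$, and then absorbs $Y\times I$ by a homeomorphism. By the Alexander trick, every homeomorphism of $B$ rel boundary is isotopic to the identity.

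A \emph{configuration} $\beta$ is a finite set of balls (blobs) occurring in a gluing decomposition of $X$ \cite[\S3.1]{MW1}. Two blobs are nested or have disjoint interiors, and blobs may touch each other, themselves and $\bd X$. An innermost blob is a \emph{twig}. Let $\F_\beta(X)$ be the space of fields which split along such a decomposition, and put
\[
\hB(X)=\bigoplus_\beta\F_\beta(X),
\]
graded by the number of blobs. Diagrams are alternating in the blobs, and the differential is the alternating sum of the ways to erase one. The blob complex $\B(X)\subset\hB(X)$ consists of the diagrams whose field restricts to a local relation on each twig.

Parts of the definition in \cite{MW1} are informal, so we record the two features of it that we use.
\begin{enumerate}
\item[(B1)] \emph{Restriction.} Let $B\in\beta$, and let $\beta'$ consist of the blobs inside $B$. Then $\beta'$ may be any configuration in the ball $B$, and
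$\F_\beta(X)=\bigoplus_a\F_{\beta'}(B;a)\ot O(a)$,
where the exterior factor $O(a)$ does not depend on $\beta'$. Gluing of diagrams is injective, and twig conditions may be tested before or after gluing.
\item[(B2)] \emph{General position.} Given finitely many diagrams and a hypersurface missing their blobs, the diagrams all split along some arbitrarily small perturbation of the hypersurface. The same holds for boundary conditions. In a product $E\times(0,1)$, the diagrams split along all but finitely many of the levels missing their blobs.
\end{enumerate}
The first is what it means to restrict a field to a blob. The second is the splitting axiom in its PL form \cite[\S2.1 and Axiom 6.1.11]{MW1}.

\section{Families of blob diagrams}\label{sec:families}

\subsection{Definitions}

Let $G_q(X\to Y)$ be the set of homeomorphisms $\Delta^q\times X\to\Delta^q\times Y$ over $\Delta^q$ extending a given homeomorphism $\bd X\to\bd Y$. Let $G(X)$ be the simplicial group of such families which fix $\bd X$. A map of simplicial chain complexes will be called a quasi-isomorphism if it induces one on total complexes.

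Roughly, a family of diagrams is a single diagram carried by a family of homeomorphisms, and moving the inside of a blob counts as a local relation. More precisely, put
\[
\hB^q(X)=\kk[G_q(X)]\ot_{G_0(X)}\hB(X).
\]
This is graded by the moving configuration $f(\beta)$ of a generator $f\ot(\beta,x)$. An element with a given moving configuration is \emph{null} on the twig $f(B)$ if it is a linear combination of
\begin{itemize}
\item elements $f\ot(\beta,x)$ such that $x$ restricts to a local relation on $B$, and
\item elements $(f\gamma-f)\ot(\beta,x)$ with $\gamma\in G_q(B)$.
\end{itemize}
Let $\B^q(X)$ be spanned by the elements which are null on all their twigs. This is a subcomplex: if erasing a twig turns its parent into a twig, the result is null on the parent.

We obtain a simplicial chain complex $\B^\bullet(X)$ with $\B^0(X)=\B(X)$. The families $G(X\to Y)$ act strictly on it, and they commute with the gluing maps
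$(f\ot b)\bullet(f'\ot b')=(f\cup f')\ot(b\bullet b')$.
In particular, $\B^q$ makes sense for a trivializable bundle over $\Delta^q$ whose boundary is trivialized.

For computations we fix $q$ and use coordinates. Let $\Gamma=\Gamma(X)\subset G_q(X)$ consist of the families equal to the identity at the vertex $0$. Then $\hB^q(X)=\kk[\Gamma]\ot\hB(X)$. Two families lie in the same coset of $\Gamma(B)$ exactly when they agree outside the interior of $B$. By the Alexander trick, $\sum_f f\ot(\beta,x_f)$ is null on $B$ if and only if
\begin{equation}\label{eq:null}
\text{the sum of the $x_f$ over each coset of $\Gamma(B)$ restricts to a local relation on $B$.}
\end{equation}

Property (B1) carries over to families. The families fixing $B$ pointwise commute with $\Gamma(B)$ and act freely on $\Gamma/\Gamma(B)$. So we can choose coset representatives equivariantly and write
$\kk[\Gamma]=\kk[\Gamma(B)]\ot\kk[\Gamma/\Gamma(B)]$.
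Twigs inside $B$ then involve only the first factor, and twigs outside $B$ only the second.

\subsection{Small blobs and the action of homeomorphisms}

For an open cover $\U$ of $X$, let $\B^{q,\U}(X)\subset\B^q(X)$ be spanned by the diagrams in which each blob lies in a member of $\U$. Blobs are measured at the vertex $0$.

\begin{thm}\label{thm:families}
For all $q$ and $\U$, the inclusions $\B^{q,\U}(X)\subset\B^q(X)$ and $\B(X)\subset\B^q(X)$ are quasi-isomorphisms.
\end{thm}

Hence $\B(X)\to\B^\bullet(X)$ is a quasi-isomorphism, and $C_*(G(X\to Y))$ acts on the blob complex, associatively and compatibly with gluing. This is the action of \cite[\S5.2]{MW1}. Indeed, evaluating at each point of $\Delta^q$ gives an equivariant map to the complex of continuous families used there, and this map is the identity on $\B(X)$.

The proof needs four lemmas. Give $X$ a PL metric.

\begin{lem}\label{lem:cone}
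If $V$ is a disjoint union of balls, then $\B^q(V)$ has no homology in positive degrees. If $V$ is a ball, an element of degree $0$ is a boundary exactly when it is null on $V$.
\end{lem}

\begin{proof}
Suppose $V$ is a ball, and let $z$ be a cycle of positive degree or a null element of degree $0$. Adding $V$ as an outermost blob gives a chain with boundary $z$. Conversely, boundaries in degree $0$ are null on $V$. For several balls use the K\"unneth formula.
\end{proof}

Write $|\beta|$ for the union of the blobs of $\beta$. By a \emph{finite complex of diagrams} we mean a finite dimensional complex $Z=\bigoplus Z_\beta$, indexed by configurations in $X$ and graded by the number of blobs, with $\bd Z_\beta\subset\bigoplus_{B\in\beta}Z_{\beta\setminus B}$. The components of any chain, together with their iterated faces, span such a complex.

\begin{lem}[Small moves]\label{lem:move}
Given $X$, $\U$ and $d$, there is $\epsilon>0$ with the following property. Let $Z$ be a finite complex of diagrams in degrees $\le d$, and let $D\subset X$. Assume that $D$ and all blobs of $Z$ have diameter $<\epsilon$. Let $\tau:Z\to\B^q(X)$ be a chain map such that
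\begin{enumerate}
\item the blobs of $\tau(Z_\beta)$ lie in $D\cup|\beta|$, and
\item each element of $\tau(Z_\emptyset)$ bounds a chain whose blobs lie in $D$.
\end{enumerate}
Then $\tau$ is null-homotopic as a map to $\B^{q,\U}(X)$.
\end{lem}

\begin{proof}
Given $N$ and $\delta$, any $N$ sufficiently small sets lie in the interior (relative to $X$) of at most $N$ disjoint balls of diameter $<\delta$, each meeting $\bd X$ in a disk or not at all. To see this, enclose each set in a small such ball. If two balls meet, treat their union as one set and repeat. There are at most $N$ rounds.

Put $N_0=1$ and $N_k=k+1+kN_{k-1}$. Let $\delta_d$ be a Lebesgue number of $\U$. Working downward, choose $\delta_{k-1}\le\delta_k$ so that any $N_k$ sets of diameter $<\delta_{k-1}$ can be enclosed as above in balls of diameter $<\delta_k$. Take $\epsilon=\delta_0$.

We construct a homotopy $h$ such that, for $\beta$ with $k$ blobs, the blobs of $h(Z_\beta)$ lie in $N_k$ sets of diameter $<\delta_k$. For $k=0$ use the second hypothesis. For $k>0$, consider the cycles $\tau e-h\bd e$ with $e\in Z_\beta$. Their blobs lie in $N_k$ sets of diameter $<\delta_{k-1}$. Enclose these in a disjoint union $V$ of balls of diameter $<\delta_k$. By (B2), after perturbing $V$, the cycles lie in the subcomplex
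\[
\bigoplus_a\B^q(V;a)\ot\kk[\Gamma/\Gamma(V)]\ot\F(\overline{X\setminus V};a)\ \subset\ \B^q(X).
\]
This has no homology in positive degrees, by Lemma \ref{lem:cone}. Define $h$ on a basis of $Z_\beta$ by filling the cycles there.
\end{proof}

We apply this twice, each time taking steps of the following kind. Given a PL partition of unity $\lambda_1,\dots,\lambda_l$ and an integer $m$, pass from $0$ to $1$ by adding $\lambda_1/m,\dots,\lambda_l/m$ in turn, $m$ times over. Call the resulting functions $\phi_0=0,\phi_1,\dots,\phi_{lm}=1$. Consecutive ones differ only on the support of one $\lambda_i$, and their Lipschitz constants are $O(1/m)$.

\begin{lem}[Freezing a family]\label{lem:freeze}
Let $\epsilon$ be as in Lemma \ref{lem:move}. A $d$-cycle $z\in\B^q(X)$ whose blobs have diameter $<\epsilon$ is homologous in $\B^{q,\U}(X)$ to its value at the vertex $0$.
\end{lem}

\begin{proof}
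Let $Z$ be the finite complex generated by $z$. It involves finitely many $f\in\Gamma$. Choose a PL contraction $u:\Delta^q\times[0,1]\to\Delta^q$ onto the vertex $0$, fixing that vertex. For a PL function $\phi:X\to[0,1]$ put
\[
f^\phi_s(x)=f_{u(s,\phi(x))}(x),\qquad s\in\Delta^q.
\]
Then $f^0=f$ and $f^1=\id$.

Let $L$ be a Lipschitz constant for $u$ and all the $f^{\pm1}$. If $f^\phi_s(x)=f^\phi_s(y)$, then
$\operatorname{dist}(x,y)\le L^3|\phi(x)-\phi(y)|$.
So $f_s^\phi$ is injective when $\phi$ has Lipschitz constant $<L^{-3}$. It is also onto, being homotopic to the identity rel boundary. For such $\phi$ we therefore have $f^\phi\in\Gamma$.

If $f$ and $f'$ agree outside the interior of a blob, so do $f^\phi$ and $f'^\phi$. By \eqref{eq:null}, the rule $f\ot b\mapsto f^\phi\ot b$ is thus a chain map $\sigma_\phi:Z\to\B^q(X)$. It preserves configurations.

Choose the $\lambda_i$ supported inside balls $D_i$ of diameter $<\epsilon$, along which the fields in $Z_\emptyset$ split, and take $m$ large. The families $f^{\phi_j}$ and $f^{\phi_{j+1}}$ agree outside one $D_i$. So $\tau=\sigma_{\phi_{j+1}}-\sigma_{\phi_j}$ sends $Z_\emptyset$ to elements which are null on $D_i$, and these bound diagrams with the single blob $D_i$. By Lemma \ref{lem:move}, all the cycles $\sigma_{\phi_j}(z)$ are homologous.
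\end{proof}

\begin{lem}[Shrinking]\label{lem:shrink}
Let $X$ be a ball with boundary condition $c$. Given $\U$ and $d$, there is $\epsilon'>0$ such that every $d$-cycle $z\in\B(X;c)$ (null, if $d=0$) with blobs of diameter $<\epsilon'$ bounds in $\B^{0,\U}(X;c)$.
\end{lem}

\begin{proof}
Choose a collar $\bd X\times[0,2]$ so that the ball $X'=X\setminus(\bd X\times[0,1))$ lies in a member of $\U$. Let the $\lambda_i$ be the barycentric coordinates of a fine triangulation of $\bd X$, perturbed so that $c$ splits along the boundary of each vertex star. Put
\[
X^j=X\setminus\{(y,t):t<\phi_j(y)\}.
\]
These balls decrease from $X$ to $X'$, and $X^j$ is the union of $X^{j+1}$ and a pinched product over a star. Let $c_j$ be the product field on this pinched product. Let $g_j:X^j\to X^{j+1}$ be a homeomorphism which moves points along the collar lines and is supported near the pinched product. If the triangulation is fine and $m$ is large, these supports lie inside balls $D_j\subset X^j$ of diameter less than the $\epsilon$ of Lemma \ref{lem:move}.

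Put $z_0=z$ and $z_{j+1}=g_j(z_j)$. Choose $\epsilon'$ so that the blobs of every $z_j$ have diameter $<\epsilon$. Let $r_j=c_{j-1}\bullet\dots\bullet c_0$. On the finite complex generated by $z_j$, define
\[
\tau(b)=\bigl(g_j(b)\bullet c_j-b\bigr)\bullet r_j\in\B(X;c).
\]
The map $b\mapsto g_j(b)\bullet c_j$ is a collar map supported in $D_j$. After perturbing $D_j$ so that the fields split along it, $\tau$ satisfies both hypotheses of Lemma \ref{lem:move}. Hence the cycles $z_j\bullet r_j$ are all homologous in $\B^{0,\U}(X;c)$. The last $z_j$ bounds in $\B(X')$ by Lemma \ref{lem:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
We prove two statements together, by induction on $d$.
\begin{enumerate}
\item[$(a_d)$] For every $X$ and every cover $\V$ refining $\U$, the quotient $\B^{q,\U}(X)/\B^{q,\V}(X)$ has no homology in degrees $\le d$.
\item[$(b_d)$] For every ball $B$ and cover $\U$, each $d$-cycle in $\B^{q,\U}(B)$ (null, if $d=0$) is a boundary.
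\end{enumerate}

Assume $(b_j)$ for $j<d$. Call a blob large if it lies in no member of $\V$, and filter the quotient in $(a_d)$ by the number of large blobs. The associated graded is a sum over nonempty sets of large blobs. In one summand choose an innermost large blob $B$. By (B1), the summand is a sum of tensor products of a complex
\[
\cdots\to\B_2^{q,\V}(B)\to\B_1^{q,\V}(B)\to\{\text{null elements of }\B^q_0(B)\}
\]
with an exterior complex. The first factor has no homology below degree $d$. The second, in which we count $B$ itself, starts in degree at least $1$. This proves $(a_d)$.

By $(a_d)$, a cycle as in $(b_d)$ is homologous to one with arbitrarily small blobs. Lemma \ref{lem:freeze} makes it constant without changing its blobs, and Lemma \ref{lem:shrink} fills it. This proves $(b_d)$.

Taking $\U=\{X\}$ in $(a_d)$ gives the first assertion of the theorem. With Lemma \ref{lem:freeze}, it shows that $\B(X)\to\B^q(X)$ is onto in homology. Evaluation at the vertex $0$ is a left inverse.
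\end{proof}

\subsection{A gluing theorem}

Let $E$ be a closed $(n{-}1)$-manifold, and let $E\times(0,1)$ lie in the interior of $X$. For $T=(t_0<\dots<t_p)$, cut $X$ along the levels $E\times t_i$. Take the blob complex of the result, summed over matching boundary conditions and shifted by $p$. Let $\check\B(X)$ be the sum of these complexes over all $T$, with the alternating sum of regluings added to the differential. This is the bar construction for the derived tensor product over cylinders on $E$. Let $\psi:\check\B(X)\to\B(X)$ be gluing for $p=0$, and zero for $p>0$.

\begin{thm}\label{thm:gluing}
The map $\psi$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
The cone of $\psi$ is the same sum with $T=\emptyset$ allowed. Fix $d$, and choose $\U$ so fine that any $d$ small blobs miss an interval of levels. By Theorem \ref{thm:families} we may use small blobs in every term.

Filter by the number of blobs, so that the remaining differential only reglues. A cycle with a fixed configuration of at most $d$ blobs involves finitely many diagrams. By (B2) they all split along some new level which misses the blobs. Cutting along that level, with the usual sign, gives a chain bounding the cycle. So the cone has no homology in degrees below $d$, and $d$ was arbitrary.
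\end{proof}

\section{The higher dimensional Deligne conjecture}\label{sec:deligne}

\subsection{Blob cochains}

Let $\bd M=\bd N=E$, and put $M_t=M\cup E\times[0,t]$ for $0<t<1$. Let $\Cyl(E)$ be the dg category whose objects are pairs $(t,c)$, with $c$ a field on $E$. Its morphisms are the complexes $\B(E\times[s,t])$ for $s<t$, together with multiples of identities. The complexes $\B(M_t)$ form a module over $\Cyl(E)$.

The bar resolution $\Br(M)$ of this module is freely generated by the complexes
\[
W_T(M)=\bigoplus\B(M_{t_0})\ot\B(E\times[t_0,t_1])\ot\cdots\ot\B(E\times[t_{p-1},t_p]),
\]
shifted by $p$ and placed at level $t_p$. The sum is over fields on the inner levels. The bar differential forgets one level at a time, and forgetting $t_p$ uses the module structure. For a module $\mathcal N$ put
\[
H(M;\mathcal N)=\Hom_{\Cyl(E)}(\Br(M),\mathcal N)=\prod_{T,c}\Hom\bigl(W_T(M;c),\mathcal N(t_p,c)\bigr).
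\]
This preserves quasi-isomorphisms in $\mathcal N$, as one sees from the tower of quotients by $p$. The complex of blob cochains is
\[
\hom(\B(M),\B(N))=H\bigl(M;\,t\mapsto\B(N_t)\bigr).
\]

This is the derived hom over the $A_\infty$ category $\B(E)$, whichever dg model is used for the latter. The functor $\Cyl(E)\to\B(E)$ forgets the levels, and is a quasi-isomorphism on morphisms from level $s$ to level $t>s$. A representable $\B(E)$-module therefore restricts to the homotopy colimit, as $t\to1$, of representable $\Cyl(E)$-modules. So restricting a $\B(E)$-module and then inducing recovers it, and the two derived homs agree by adjunction.

Suppose $R$ contains a boundary collar $E\times[0,1]$, and let $R^t=R\setminus(E\times[0,t))$. A cochain $\alpha$ acts by the zigzag
\begin{equation}\label{eq:surgery}
\B(M\cup R)\xleftarrow{\ \psi\ }\bigoplus_T W_T(M)\ot\B(R^{t_p})\longrightarrow\B(N\cup R),\qquad m\ot r\mapsto\alpha(m)\bullet r.
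\end{equation}
By Theorem \ref{thm:gluing} this defines a map $\id\ot\alpha$ in the derived category.

\subsection{Surgery cylinders}

It is convenient to read a cylinder backward, from the top. Start with the bundle $\Delta^q\times X$. A \emph{step} of type $(M,N)$ chooses a locally trivial embedding of $\Delta^q\times N$, over $\Delta^q$, in the interior of the current bundle, and replaces its image by $\Delta^q\times M$. Two consecutive steps are \emph{independent} if the second embedding misses the copy of $M$ inserted by the first. They can then be performed in either order, with the same result. A \emph{history} on $X$ is a sequence of labeled steps, up to exchanging consecutive independent steps.

A $q$-simplex of $SC$, with inputs $(M_i,N_i)$ for $1\le i\le k$ and output $(M_0,N_0)$, consists of
\begin{itemize}
\item a history on $N_0$ with one step of each type $(M_i,N_i)$, and
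\item a homeomorphism from $\Delta^q\times M_0$ to its result, over $\Delta^q$ and rel boundary.
\end{itemize}
To compose, replace a step by the steps of another cylinder, performed inside the embedded copy of $N_i$. Identity operations are adjoined formally.

We use Hudson's isotopy extension theorem \cite{Hu}. It says that a locally trivial family of embeddings of a compact polyhedron in the interior of a PL manifold, parametrized by a simplex, extends to an ambient family fixed on the boundary. Thus the complement of each embedding above is a product $\Delta^q\times R_i$. Choosing these product structures gives the data of \cite[\S8]{MW1}, namely families of homeomorphisms
\[
f_0:M_0\to R_1\cup M_1,\qquad f_i:R_i\cup N_i\to R_{i+1}\cup M_{i+1},\qquad f_k:R_k\cup N_k\to N_0.
\]
Changing the product structures is the first relation imposed there. For a fixed list of holes, the second relation is the exchange of independent steps (compare \cite{MW2}).

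For a vertex $f$ of $SC$, the operation $p(f)$ of \cite{MW1} is
\[
p(f)(\alpha_1,\dots,\alpha_k)=f_k\circ(\id\ot\alpha_k)\circ\cdots\circ f_1\circ(\id\ot\alpha_1)\circ f_0.
\]
The composite is formed in the derived category of $\Cyl(\bd M_0)$-modules, with the cochain complexes carried along as tensor factors.

\begin{thm}\label{thm:deligne}
There is an algebra $A$ over $C_*(SC)\ot\E$, with homotopy equivalences
\[
A(M,N)\simeq\hom(\B(M),\B(N)),
\]
such that:
\begin{enumerate}
\item each vertex $f$ of $SC$, paired with any vertex of $\E(k)$, acts by a map homotopic to $p(f)$;
\item for $k=0$, the operations are the action of $C_*(G(M_0\to N_0))$ given by Theorem \ref{thm:families}.
\end{enumerate}
In characteristic zero the factor $\E$ may be omitted.
\end{thm}

Choosing a vertex of each $\E(k)$ and transporting along the equivalences gives the chain maps
\[
C_*(SC)\ot\hom(\B(M_1),\B(N_1))\ot\cdots\ot\hom(\B(M_k),\B(N_k))\to\hom(\B(M_0),\B(N_0))
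\]
asserted in \cite{MW1}, and the strict algebra $A$ supplies their coherent operad compatibility. Since $C_0$ is a graded summand of $C_*$, a homotopy makes these maps equal on $C_0$ to any chosen representatives of $p$.

\subsection{Attaching cells}\label{ss:cells}

We enlarge $C_*(SC)$ to an operad $\PP$ which also describes the action of cochains on chains. Its colors are the pairs $(M,N)$ and the manifolds with boundary condition $(X,c)$. The operations whose output is a pair are those of $C_*(SC)$.

An operation with output $(X,c)$ may have both pair inputs and manifold inputs $(Y_j,c_j)$. In simplicial degree $q$, it consists of a history on $X$ with one step for each pair input, together with one of the following.
\begin{enumerate}
\item[(a)] Disjoint locally trivial embeddings of the $\Delta^q\times Y_j$ in the interior of the result, and a chain in $\B^q$ of their complement, with boundary conditions $c$ and $c_j$.
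\item[(b)] When there is exactly one manifold input and $\bd X\ne\emptyset$: a homeomorphism from $\Delta^q\times Y_1$ to the whole result, constant on the boundary and carrying $c_1$ to $c$.
\end{enumerate}
We take the direct sum over the geometric data. To substitute an operation into $Y_j$, perform its history inside $Y_j$ and glue the chains. Substitutions into different $Y_j$ commute, because their steps are independent. Taking total complexes and using the shuffle product gives a dg operad $\PP$.

From now on ``algebra'' means an algebra over $\PP\ot\E$. We write it as $(A,\D)$, where $A$ collects the pair colors and $\D$ the manifold colors. Since $\E(0)=\E(1)=\kk$, operations with at most one input involve no choice in $\E$. The initial algebra is
\[
A^0(M,N)=C_*(G(M\to N)),\qquad\D^0(X)=\B^\bullet(X).
\]

In any algebra, gluing on cylinders makes $t\mapsto\D(N_t)$ a $\Cyl(E)$-module. Write $H_\D(M,N)$ for $H(M;\,t\mapsto\D(N_t))$. A chain $m\in\B(M_t)$, together with the evident one-step history on $N_t$, is an operation with the single input $(M,N)$. Denote its value on $a$ by $a\cdot m$. The operad axioms give $a\cdot(m\bullet r)=(a\cdot m)\bullet r$, so we have a chain map
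\[
\rho:A(M,N)\to H_\D(M,N),\qquad
\rho(a)(m)=\begin{cases}a\cdot m&p=0,\\0&p>0.\end{cases}
\]

We now force $\rho$ to be a quasi-isomorphism. Suppose $(A^s,\D^s)$ has been constructed. For each $(M,N)$, consider all homogeneous cycles $(a,y)$ in the cone of $\rho$, so that $da=0$ and $dy=\rho(a)$. For each such cycle, freely adjoin
\begin{itemize}
\item a generator $x$ of color $(M,N)$, and
\item generators $w_x(m)$ of color $(N_{t_p},c)$, depending linearly on $m\in W_T(M;c)$.
\end{itemize}
The latter define a graded module map $w_x$ out of $\Br(M)$. Define the differential on the new generators by
\begin{equation}\label{eq:cells}
dx=a,\qquad dw_x=\rho(x)-y,
\end{equation}
where the second equation is read in the Hom complex. Its square is zero because $d(\rho(x)-y)=\rho(a)-dy=0$. Call the result $(A^{s+1},\D^{s+1})$, and let $(A,\D)$ be the union over $s$.

\begin{prop}\label{prop:key}
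For all $s$ and $X$, the map $\B^\bullet(X)\to\D^s(X)$ is a quasi-isomorphism.
\end{prop}

We prove this in \S\ref{ss:details}.

\begin{proof}[Proof of Theorem \ref{thm:deligne}]
By Theorem \ref{thm:families} and Proposition \ref{prop:key}, the maps $\B\to\D^s\to\D$ are quasi-isomorphisms. Hence so are the maps
\[
\hom(\B(M),\B(N))\to H_{\D^s}(M,N)\to H_\D(M,N).
\]
By the five lemma, the homology of the cone of $\rho:A\to H_\D$ is the colimit of the homologies of the cones at the finite stages. The maps in this colimit are zero, since $(a,y)$ is the boundary of $(x,w_x)$. So $\rho$ is a quasi-isomorphism. Over a field, this gives the required homotopy equivalences.

Property (2) holds because $\rho$ restricted to $A^0$ is the action of families on $\B^\bullet$.

For property (1), note that $a\in A(M,N)$ acts as a map $\D(M\cup R)\to\D(N\cup R)$, by an operation of type (b), or of type (a) if these manifolds are closed. Precompose this action with $\psi$ and $\B\to\D$. The result sends $m\ot r$ to $\rho(a)(m)\bullet r$, which is formula \eqref{eq:surgery}. So under our equivalences the action of $a$ is $\id\ot\rho(a)$. The operad axioms give
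\[
f(a_1,\dots,a_k)\cdot m=f_k\bigl(a_k\cdot\cdots f_1(a_1\cdot f_0(m))\cdots\bigr)
\]
for a suitable vertex of $\E(k)$, and all these maps commute with gluing cylinders to $\bd M_0$. Thus this vertex, paired with $f$, acts as $p(f)$. All vertices of $\E(k)$ are homologous.
\end{proof}

\subsection{Technical details}\label{ss:details}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We reduce to a complex which depends only on a list of holes, and then contract it.

\medskip
\noindent\emph{Step 1: removing the attaching maps.}
As a graded algebra, $(A^s,\D^s)$ is free on the generators $x$ and $w_x(m)$. Say that both have \emph{name} $x$. The weight of a monomial records how many of its generators were added at each stage. Order weights lexicographically, with later stages more significant. This is a well-ordering, and the part of weight zero is $\B^\bullet(X)$. It suffices to show that the other graded pieces are acyclic.

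The terms $a$ and $y$ in \eqref{eq:cells} lower the weight, so in the associated graded we have
\[
dx=0,\qquad dw_x=\rho(x).
\]
This differential preserves the multiset of names. Fix a list of names $x_1,\dots,x_k$, with $k\ge1$ and colors $(M_i,N_i)$. The differential on generators involves only operations with one input, so it does not affect the factor $\E(k)$. Up to a shift and signs, the corresponding summand is therefore
\[
(K\ot\E(k))_\Sigma,\qquad K=\bigoplus_{J\subset\{1,\dots,k\}}K_J.
\]
Here $\Sigma\subset\Sigma_k$ is the stabilizer of the list, and $K_J$ consists of operations in $\PP$ applied to the $w_{x_j}(m_j)$ for $j\in J$ and the $x_i$ for $i\notin J$.

Since $\E(k)$ is a bounded below complex of free $\Sigma$-modules, it suffices to show that $K$ is acyclic. This is the only use of the freeness of $\E$. In characteristic zero coinvariants are exact, and $\E$ is not needed.

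The operations of type (a) span a subcomplex of $K$. The quotient is a sum of tensor products, each having a factor
\[
\bigoplus_{T:\ t_p=t}W_T(M_j;c)
\]
whose bar differential forgets only the levels below $t$. This factor is the cone of $\psi$ for $(M_j)_t$, so it is acyclic by Theorem \ref{thm:gluing}. We may thus assume that all operations in $K$ have type (a).

\medskip
\noindent\emph{Step 2: gluing the collars back.}
An element of $K_J$ involves a history for the labels outside $J$, and disjoint embeddings of the $N_j$, $j\in J$, each with an outer collar attached. Let $S_R$ be the simplicial set of such histories and embeddings of the $N_j$ \emph{without} collars, together with a trivialization of their complement as $\Delta^q\times R$. Here $R$ runs over homeomorphism types rel boundary. The group $G(R)$ acts freely on $S_R$ by changing the trivialization.

Fix disjoint collars on the $\bd N_j$ in $R$. For $\mathbf T=(T_j)_{j\in J}$, let $R^{\mathbf T}$ be the result of removing each collar up to the top level of $T_j$. By isotopy extension, the possible families of collars of these lengths are the cosets $G(R)/G(R^{\mathbf T})$. Hence
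\[
K_J=\bigoplus_R\kk[S_R]\ot_{G(R)}Q(R),\qquad
Q(R)=\bigoplus_{\mathbf T}\kk[G(R)]\ot_{G(R^{\mathbf T})}\B^\bullet(R^{\mathbf T})\ot\bigotimes_{j\in J}W_{T_j}(M_j),
\]
with sums over matching boundary conditions understood.

Put $M_J=\bigsqcup_{j\in J}M_j$. There is a $G(R)$-equivariant map $Q(R)\to\B^\bullet(R\cup M_J)$ which glues when every $T_j$ is a single level, and is zero otherwise. We claim it is a quasi-isomorphism. The inclusion
\[
\bigoplus_{\mathbf T}\B(R^{\mathbf T})\ot\bigotimes_{j\in J}W_{T_j}(M_j)\ \subset\ Q(R)
\]
is a quasi-isomorphism for each $\mathbf T$, by Theorem \ref{thm:families} and Lemmas \ref{lem:free} and \ref{lem:collar}. Filtering by the number of levels, it is a quasi-isomorphism. The left side maps quasi-isomorphically to $\B(R\cup M_J)$, by Theorem \ref{thm:gluing} applied to one collar at a time. Theorem \ref{thm:families} now gives the claim.

By Lemma \ref{lem:free}, we obtain quasi-isomorphisms
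\[
K_J\to K'_J=\bigoplus_R\kk[S_R]\ot_{G(R)}\B^\bullet(R\cup M_J).
\]
The remaining part of the differential of $K$ replaces $w_{x_j}(m)$ by $x_j\cdot m$. It corresponds to the map $K'_J\to K'_{J\setminus j}$ which regards the embedding of $N_j$ as one more step of the history. Filtering by $|J|$, we see that $K$ is quasi-isomorphic to $K'=\bigoplus_JK'_J$.

\medskip
\noindent\emph{Step 3: the simplex of last steps.}
Fix $q$. Let $\omega$ be a history on $X$ with all $k$ steps, and let $X_\omega$ be its result. Let $I(\omega)$ be the set of labels $j$ such that every later step misses the inserted copy of $M_j$. Exchanging independent steps does not change this set. It is nonempty, since it contains the last step of any representative.

Appending the steps in $J$ gives a bijection
\[
\left\{\begin{array}{c}\text{histories for the labels outside $J$,}\\ \text{with disjoint embeddings of the $N_j$, $j\in J$}\end{array}\right\}
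\longrightarrow\{\omega:J\subset I(\omega)\}.
\]
The inverse deletes the steps in $J$ from any representative. This makes sense because later steps miss the regions they insert, and it respects exchanges. The two maps are inverse because a step in $I(\omega)$ can be exchanged past every later step.

In simplicial degree $q$ we therefore have
\[
K'=\bigoplus_\omega\ \bigoplus_{J\subset I(\omega)}\B^q(X_\omega),
\]
and the differential is that of $\B^q(X_\omega)$ plus the alternating sum of deletions from $J$. The summand indexed by $\omega$ is the tensor product of $\B^q(X_\omega)$ with the augmented chain complex of the simplex on $I(\omega)$. This simplex is nonempty, so the summand is acyclic. Thus $K'$ is acyclic in each simplicial degree, and so is its total complex.
\end{proof}

\subsection{Little cubes}

As observed in \cite{MW1}, the theorem contains a statement of the classical form.

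\begin{cor}
The little $(n{+}1)$-cubes operad acts on $\hom(\B(I^n),\B(I^n))$, up to coherent homotopy.
\end{cor}

\begin{proof}
Use the PL model whose operations are disjoint cubes in the interior of $I^{n+1}$, each embedded by a product of increasing PL maps. Call an ordering of the cubes admissible if, whenever the projections of two cubes to $I^n$ meet, the earlier cube is the higher one. Admissibility of a given ordering is an open condition, and every configuration has an admissible ordering. By subdivision, the simplices over which some one ordering is admissible form a weakly equivalent suboperad.

The ordered projections define a history with every $M_i=N_i=I^n$ and with result $\Delta^q\times I^n$. Two admissible orderings disagree only on cubes with disjoint projections, so they give the same history. This defines a map of operads to $SC$, along which we restrict the action.
\end{proof}

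\appendix
\section{Two facts about simplicial groups}

\begin{lem}\label{lem:free}
Let a simplicial group $G$ act freely on a simplicial set $S$, and let $Z$ be a bounded below simplicial chain complex with a $G$-action. The construction $\kk[S]\ot_GZ$ takes equivariant weak equivalences of free $G$-sets $S$, and equivariant quasi-isomorphisms of $Z$, to quasi-isomorphisms.
\end{lem}

\begin{proof}
By freeness, the bar construction with terms $\kk[S\times G^m]\ot Z$ resolves $\kk[S]\ot_GZ$ in each simplicial degree. Each of these terms has the stated invariance, by the Eilenberg--Zilber and K\"unneth theorems.
\end{proof}

\begin{lem}\label{lem:collar}
If $R'$ is obtained from $R$ by removing collars of some boundary components, then $G(R')\subset G(R)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Pushing inward along slightly longer collars gives a PL family of embeddings $e_t:R\to R$, with $e_0=\id$, $e_1(R)=R'$ and $e_t(R')\subset R'$. Send $g$ to $e_tge_t^{-1}$, extended by the identity. This deforms $G(R)$ into $G(R')$ while keeping $G(R')$ inside itself.
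\end{proof}

\begin{thebibliography}{HKV}

\bibitem[Ba]{Ba} C.-Y. Bai, \emph{Derived skein module}, arXiv:2606.11122.

\bibitem[BM]{BM} M. Batanin and M. Markl, \emph{Operads, operadic categories and the blob complex}, Appl. Categ. Structures 32 (2024), article 6.

\bibitem[BF]{BF} C. Berger and B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

\bibitem[CF]{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem[HKV]{HKV} P. Hu, I. Kriz and A. Voronov, \emph{On Kontsevich's Hochschild cohomology conjecture}, Compos. Math. 142 (2006), 143--168.

\bibitem[Hu]{Hu} J. F. P. Hudson, \emph{Extending piecewise-linear isotopies}, Proc. London Math. Soc. (3) 16 (1966), 651--668.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999), 35--72.

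\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Deformations of algebras over operads and Deligne's conjecture}, arXiv:math/0001151.

\bibitem[MS]{MS} J. McClure and J. Smith, \emph{A solution of Deligne's Hochschild cohomology conjecture}, arXiv:math/9910126.

\bibitem[MW1]{MW1} S. Morrison and K. Walker, \emph{Blob homology}, Geom. Topol. 16 (2012), 1481--1607; arXiv:1009.5025, under the title \emph{The blob complex}.

\bibitem[MW2]{MW2} S. Morrison and K. Walker, \emph{Higher categories, colimits, and the blob complex}, Proc. Natl. Acad. Sci. USA 108 (2011); arXiv:1108.5386.

\bibitem[Na]{Na} S. Nariman, \emph{Thurston's fragmentation and c-principles}, arXiv:2011.04156.

\bibitem[Th]{Th} J. D. Thomas, \emph{Kontsevich's Swiss cheese conjecture}, arXiv:1011.1635.

\bibitem[Vo]{Vo} A. Voronov, \emph{The Swiss-cheese operad}, Contemp. Math. 239 (1999), 365--373.

\end{thebibliography}

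\end{document}
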